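\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\hSh}{\widehat{\mathcal{S}}}
\newcommand{\im}{\imath}
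\newcommand{\jm}{\jmath}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\hii}{\widehat{\mathbf{i}}}
\newcommand{\hjj}{\widehat{\mathbf{j}}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hla}{\widehat{\lambda}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hfc}{\widehat{\mathfrak{c}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\KR}[1]{\mathtt{V}(#1)}
\newcommand{\seteq}{\mathbin{:=}}

\title[Folding of $\de$-invariants via the shuffle bracket]
{Folding of $\de$-invariants via the shuffle bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

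\begin{document}

\begin{abstract}
We give a short proof, without cluster algebras, of Oh's folding
formulas for the $\Lambda$- and $\de$-invariants of determinantial
modules over quiver Hecke algebras of symmetrizable type. The two
$\Lambda$-invariants of a pair are, up to sign, extreme eigenvalues of
a derivation built from ungraded characters, and folding rescales these
eigenvalues. The two modules need not come from reduced words of the
same Weyl group element. The same description leads directly to the
inverse $t$-Cartan formula for quiver Hecke Kirillov--Reshetikhin
modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quiver Hecke algebras \cite{KL09,KL11,R08} categorify one half of a
quantum group, with multiplication realized by the convolution product
$\circ$. If one of two simple modules $M$ and $N$ is real and has an
affinization, then there is a nonzero homomorphism
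$M\circ N\to N\circ M$, unique up to a scalar \cite{KP18,KKOP21}. Its
degree is denoted by $\Lambda(M,N)$, and
\[
\de(M,N)=\tfrac12\bigl(\Lambda(M,N)+\Lambda(N,M)\bigr)
\]
is the obstruction to the commutation of $M$ and $N$.

\smallskip

Oh \cite{Oh26} proved that, for the determinantial modules attached to
$\ii$-boxes, these invariants can be computed on a simply-laced cover of
the Cartan datum. His proof passes through cluster algebras. It uses the
folding of box seeds and their cluster variables \cite{JO26}, positivity
and pointedness of cluster variables, Cao's tropical invariant
\cite{Cao23}, the realization of box seeds by modules \cite{KK24}, and a
maximum formula for quasi-Laurent families. The proof given here needs
none of these. It uses the basic inequalities for $R$-matrices over a
single quiver Hecke algebra and the standard description of
determinantial modules.

\smallskip

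The setting is that of \cite{Oh26}. Let $\hg$ be a simply-laced
Kac--Moody algebra with Cartan matrix
$(\hc_{\im,\jm})_{\im,\jm\in\hI}$. Let $\Gamma$ be a finite group acting
by diagram automorphisms, with no two vertices of an orbit adjacent.
Write $\pi\colon\hI\to I=\hI/\Gamma$ and $I_i=\pi^{-1}(i)$. The folded
algebra $\g$ has Cartan matrix
\[
c_{i,j}=\sum_{\im\in I_i}\hc_{\im,\jm}\qquad(\jm\in I_j)
\]
and symmetrizer $D=\operatorname{diag}(d_i)$, where $d_i|I_i|=m$ for all
$i$. The bilinear forms are $(\alpha_i,\alpha_j)=d_ic_{i,j}$ and
$(\alpha_\im,\alpha_\jm)=\hc_{\im,\jm}$. The assignment
$s_i\mapsto\prod_{\im\in I_i}s_\im$ defines an embedding $w\mapsto\hw$
of the Weyl group $W$ of $\g$ into that of $\hg$. It takes reduced words
to reduced words \cite{Hee91}, and hence preserves the Bruhat order.

\smallskip

The main result is Theorem~\ref{thm: main}. For $v\le u$ and $v'\le u'$
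in $W$, $i,j\in I$ and $\jm\in I_j$, it states that
\begin{multline*}
\Lambda\bigl(M(u\varpi_i,v\varpi_i),M(u'\varpi_j,v'\varpi_j)\bigr)\\
=d_i\sum_{\im\in I_i}
\Lambda\bigl(M(\hu\varpi_\im,\hv\varpi_\im),
M(\hu'\varpi_\jm,\hv'\varpi_\jm)\bigr),
\end{multline*}
and that the same holds for the opposite order and for $\de$. Oh's
formulas \cite[Theorems~3.15 and~3.16, Corollary~3.17]{Oh26} are the case
of boxes in two reduced words of one element
(Corollary~\ref{cor: boxes}).

The proof takes place in the shuffle algebra, with the bracket
$\{\ ,\ \}$ given by the first-order term of the quantum shuffle
commutator. It has three steps.
\begin{enumerate}[(1)]
\item The character $\ch N$ is a sum of positive eigenvectors of the
derivation $(\ch M)^{-1}\{\ch M,-\}$. The largest eigenvalue is
$\Lambda(M,N)$ and the smallest is $-\Lambda(N,M)$
(Theorem~\ref{thm: spectrum}).
\item Applying $\pi$ to each letter of a word preserves products and
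positivity. It multiplies the bracket by $m$ when one argument is
$\Gamma$-invariant (Lemma~\ref{lem: average}).
\item This map sends characters of determinantial modules to characters
of determinantial modules (Lemma~\ref{lem: minors}).
\end{enumerate}

\smallskip

Oh combined his formula with the simply-laced result for quantum affine
algebras (see \cite{CFM26}) to compute $\de$ between quiver Hecke
KR-modules in finite type \cite[Theorem~4.18]{Oh26}. Bi
\cite[Theorem~1.6]{Bi26} extended that computation beyond finite type. He
solves a tropical $T$-system for $F$-invariants and then applies Oh's
comparison of $F$-invariants with $\de$. In Theorem~\ref{thm: KR} we
recover their formula. We also solve the tropical $T$-system, but by
step (1) it holds for $\Lambda$ itself, so no comparison theorem is
required.

\smallskip

Each step has antecedents. Convolving with powers of $M$ until all
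composition factors commute with $M$ is a device from
\cite{KKKO18,KK19,KKOP21}. Step (1) is an analogue, for one module in
place of a seed, of Cao's tropical invariant and of the maximum formula
of Kashiwara--Kim--Oh--Park quoted in \cite[Theorem~3.12]{Oh26}. Step (2)
is a combinatorial form of the Poisson structure on a fixed locus
\cite{Xu03}. Step (3) is a classical property of generalized minors; see
\cite{JO26} for box minors.

\subsection*{Organization}
Section~\ref{sec: bracket} carries out step (1).
Section~\ref{sec: folding} contains steps (2) and (3) and completes the
proof of the main theorem. Section~\ref{sec: KR} treats KR-modules and is
not needed for that proof.

\subsection*{Convention}
\begin{itemize}
\item Modules are graded and finite-dimensional. Simple modules are
considered up to grading shift.
\item The symbol $\delta(P)\in\{0,1\}$ is the truth value of $P$, and
$[t^n]$ extracts the coefficient of $t^n$.
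\end{itemize}

\section{The shuffle bracket and
\texorpdfstring{$\Lambda$}{Lambda}-invariants}\label{sec: bracket}

In this section we recover $\Lambda$ from ungraded characters. We fix a
quiver Hecke algebra $R$, over any field, for a symmetrizable Cartan
datum with index set $I$.

\subsection{Affreal modules}

A simple module $M$ is \emph{affreal} if $M\circ M$ is simple and $M$
admits an affinization. If one of the simple modules $M,N$ is affreal, we
write $\mathbf r_{M,N}\colon M\circ N\to N\circ M$ for the $R$-matrix and
$\Lambda(M,N)\in\Z$ for its degree. We need the following standard facts.
For symmetric $R$ they are in \cite[Sections~3.2 and~4.1]{KKKO18}.

\begin{proposition}[{\cite[Section~3]{KKOP21}}]\label{prop: R}
Let $M$ be affreal, $N$ simple, and $S$ a composition factor of
$M\circ N$.
\begin{enumerate}[{\rm (i)}]
\item We have $\de(M,N)\ge0$. If $\de(M,N)=0$, then $\mathbf r_{M,N}$ is
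an isomorphism.
\item We have $\Lambda(M,S)\le\Lambda(M,N)$ and
$\Lambda(S,M)\le\Lambda(N,M)$. The head and the socle of $M\circ N$ are
simple. The head gives equality in the first inequality, and the socle in
the second.
\item If $\de(M,N)>0$, then $\de(M,S)<\de(M,N)$.
\end{enumerate}
\end{proposition}

\subsection{Characters and the shuffle bracket}

Let $\Sh$ be the $\Q$-vector space with basis the words in $I$. Let
$\ba=(a_1,\dots,a_k)$ and $\bb=(b_1,\dots,b_l)$ be words. For a
$(k,l)$-shuffle $\sigma$, write $\sigma(\ba,\bb)$ for the shuffled word.
Put $\varepsilon_\sigma(x,y)=1$ if $\sigma$ places $b_y$ before $a_x$,
and $\varepsilon_\sigma(x,y)=-1$ otherwise. The quantum shuffle product
\[
\ba*\bb\seteq\sum_\sigma
q^{-\sum_{\varepsilon_\sigma(x,y)=1}(\alpha_{a_x},\alpha_{b_y})}\,
\sigma(\ba,\bb)
\]
makes $\Sh[q^{\pm1}]$ an associative algebra (see \cite{Lec04}). The
graded character $\ch_qM=\sum_\nu\dim_q(e(\nu)M)\,\nu$ satisfies
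$\ch_q(M\circ N)=\ch_qM*\ch_qN$ \cite{KL09,KL11}.

Setting $q=1$ gives the character $\ch M\in\Sh$ and the commutative
shuffle product on $\Sh$, which we write by juxtaposition. The ring $\Sh$
is a polynomial ring \cite{Rad79}, hence a domain. For $X,Y\in\Sh$, put
\[
\{X,Y\}\seteq\frac{Y*X-X*Y}{q-1}\bigg|_{q=1}.
\]
The value is unchanged if $X$ and $Y$ are replaced by any lifts to
$\Sh[q^{\pm1}]$. The bracket is skew-symmetric, and it is a derivation in
each argument because $*$ is associative. On words,
\begin{equation}\label{eq: bracket}
\{\ba,\bb\}=\sum_\sigma\sum_{x,y}
\varepsilon_\sigma(x,y)\,(\alpha_{a_x},\alpha_{b_y})\,\sigma(\ba,\bb).
\end{equation}

\subsection{Spectra and \texorpdfstring{$\Lambda$}{Lambda}-invariants}

Call an element of $\Sh$ \emph{positive} if it is nonzero and its
coefficients are nonnegative. Sums and products of positive elements are
positive.

\begin{definition}
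Let $X$ be positive. An element $Y\in\Sh$ is \emph{$X$-split} if there
are $n\ge0$, positive elements $P_1,\dots,P_r$ ($r\ge1$) and numbers
$c_1,\dots,c_r\in\Q$ such that
\begin{equation}\label{eq: split}
X^nY=P_1+\dots+P_r,\qquad\{X,P_a\}=c_aXP_a\quad(1\le a\le r).
\end{equation}
Its \emph{spectrum} is the set $\Sp_X(Y)\seteq\{c_1,\dots,c_r\}$.
\end{definition}

The spectrum does not depend on the choice of \eqref{eq: split}. Indeed,
the derivation $X^{-1}\{X,-\}$ of $\Sh[X^{-1}]$ kills $X$, so
$Y=\sum_aX^{-n}P_a$ is a sum of eigenvectors with eigenvalues $c_a$. By
positivity, terms with the same eigenvalue cannot cancel. Thus $\Sp_X(Y)$
is the set of eigenvalues at which $Y$ has a nonzero component.

If $Y$ and $Y'$ are $X$-split and $e\ge1$, then the Leibniz rule shows
that the spectra on the left below are defined, and that
\begin{equation}\label{eq: rules}
\begin{gathered}
\Sp_X(Y+Y')=\Sp_X(Y)\cup\Sp_X(Y'),\qquad
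\Sp_X(YY')=\Sp_X(Y)+\Sp_X(Y'),\\
\Sp_{X^e}(Y)=e\cdot\Sp_X(Y).
\end{gathered}
\end{equation}
Here $A+B=\{a+b\mid a\in A,\,b\in B\}$ and $e\cdot A=\{ea\mid a\in A\}$.

\begin{theorem}\label{thm: spectrum}
Let $M$ be affreal and $N$ simple, and put $X=\ch M$ and $Y=\ch N$. Then
$Y$ is $X$-split, and
\[
\max\Sp_X(Y)=\Lambda(M,N),\qquad\min\Sp_X(Y)=-\Lambda(N,M).
\]
\end{theorem}

\begin{proof}
We use induction on $2\de(M,N)\in\Z_{\ge0}$. If $\de(M,N)=0$, then
Proposition~\ref{prop: R}(i) gives
\[
\ch_qN*\ch_qM=q^{\Lambda(M,N)}\ch_qM*\ch_qN.
\]
Hence $\{X,Y\}=\Lambda(M,N)XY$, and the spectrum is the single number
$\Lambda(M,N)=-\Lambda(N,M)$.

If $\de(M,N)>0$, write $XY=\sum_S\ch S$, summing over the composition
factors of $M\circ N$. By Proposition~\ref{prop: R}(iii), the induction
hypothesis applies to each $S$. So $XY$ is $X$-split. Therefore $Y$ is
$X$-split, with
\[
\Sp_X(Y)=\bigcup_S\Sp_X(\ch S).
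\]
The maximum of this set is $\max_S\Lambda(M,S)$, and its minimum is
$-\max_S\Lambda(S,M)$. Now apply Proposition~\ref{prop: R}(ii).
\end{proof}

\section{Folding of \texorpdfstring{$\Lambda$}{Lambda}- and
\texorpdfstring{$\de$}{d}-invariants}\label{sec: folding}

In this section we prove the main theorem. Take the folding datum of the
Introduction, and let $R$ and $\widehat R$ be any quiver Hecke algebras
for $\g$ and $\hg$. Their shuffle algebras are $\Sh$ and $\hSh$.

\subsection{Folding of the shuffle bracket}

The group $\Gamma$ acts on $\hSh$ letter by letter. In the same way,
$\pi$ induces a ring homomorphism $\pi\colon\hSh\to\Sh$, which sends
positive elements to positive elements.

\begin{lemma}\label{lem: average}
If $\hX\in\hSh$ is $\Gamma$-invariant, then
$\{\pi\hX,\pi\hY\}=m\,\pi\{\hX,\hY\}$ for all $\hY\in\hSh$.
\end{lemma}

\begin{proof}
For $\im\in I_i$ and $\jm\in I_j$,
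\[
\frac m{|\Gamma|}\sum_{\gamma\in\Gamma}(\alpha_{\gamma\im},\alpha_\jm)
=\frac m{|I_i|}\,c_{i,j}=(\alpha_i,\alpha_j).
\]
For words $\ba,\bb$ in $\hI$, the word
$\pi\sigma(\gamma\ba,\bb)=\sigma(\pi\ba,\pi\bb)$ does not depend on
$\gamma$. So \eqref{eq: bracket} gives
\[
m\,\pi\Bigl\{\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\ba,\ \bb\Bigr\}
=\{\pi\ba,\pi\bb\}.
\]
Extend this bilinearly, and note that $\hX$ equals its average.
\end{proof}

\begin{proposition}\label{prop: fold}
Let $M,N$ be simple $R$-modules and $\hM,\hN$ simple
$\widehat R$-modules, with $M$ and $\hM$ affreal. Suppose that $\ch\hM$
is $\Gamma$-invariant and that, for some $e\ge1$,
\[
\pi(\ch\hM)=(\ch M)^e,\qquad\pi(\ch\hN)=\ch N.
\]
Then $e\Lambda(M,N)=m\Lambda(\hM,\hN)$ and
$e\Lambda(N,M)=m\Lambda(\hN,\hM)$.
\end{proposition}

\begin{proof}
Let $X,Y,\hX,\hY$ be the characters of $M,N,\hM,\hN$. By
Theorem~\ref{thm: spectrum}, we can write $\hX^n\hY=\sum_aP_a$ with $P_a$
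positive and $\{\hX,P_a\}=c_a\hX P_a$. Applying $\pi$ and
Lemma~\ref{lem: average}, we get
\[
(X^e)^nY=\sum_a\pi P_a,\qquad\{X^e,\pi P_a\}=mc_a\,X^e\,\pi P_a.
\]
Each $\pi P_a$ is positive, so
$e\cdot\Sp_X(Y)=\Sp_{X^e}(Y)=m\cdot\Sp_{\hX}(\hY)$. Compare the maxima
and the minima using Theorem~\ref{thm: spectrum}.
\end{proof}

\subsection{Folding of determinantial modules}

Let $e_i,f_i,h_i$ be the Chevalley generators. For a dominant integral
weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest
weight vector $\bv_\lambda$. Its extremal vectors are defined by
\[
\bv_{s_i\mu}=f_i^{(n)}\bv_\mu\qquad
\bigl(\mu\in W\lambda,\ n=\langle h_i,\mu\rangle\ge0,\
f_i^{(n)}=f_i^n/n!\bigr).
\]
Let $\bv_\mu^*$ be the linear form that is $1$ on $\bv_\mu$ and vanishes
on the other weight spaces.

For $v\le u$, the \emph{determinantial module} $M(u\lambda,v\lambda)$ is
the simple module whose class is the unipotent quantum minor
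$D(u\lambda,v\lambda)$. It is affreal by
\cite[Propositions~4.1 and~4.2]{KKOP18} and \cite[Theorem~3.26]{KKOP21}.
At $q=1$, the definition of the minor reads
\begin{equation}\label{eq: minor}
\ch M(u\lambda,v\lambda)=\sum_{\nu=(\nu_1,\dots,\nu_n)}
\bv_{u\lambda}^*\bigl(f_{\nu_1}\cdots f_{\nu_n}\bv_{v\lambda}\bigr)\,\nu.
\end{equation}
Minors are multiplicative in the weight
\cite[Corollary~9.1.3]{KKKO18}:
\begin{equation}\label{eq: mult}
\ch M\bigl(u(\lambda+\lambda'),v(\lambda+\lambda')\bigr)
=\ch M(u\lambda,v\lambda)\,\ch M(u\lambda',v\lambda').
\end{equation}
We use the same notation for $\hg$.

\begin{lemma}\label{lem: minors}
Let $\hla=\sum_\im k_\im\varpi_\im$ and
$\lambda=\sum_\im k_\im\varpi_{\pi(\im)}$ with $k_\im\in\Z_{\ge0}$, and
let $v\le u$ in $W$. Then
\[
\pi\bigl(\ch M(\hu\hla,\hv\hla)\bigr)=\ch M(u\lambda,v\lambda).
\]
If $k_\im$ is constant on orbits, then $\ch M(\hu\hla,\hv\hla)$ is
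$\Gamma$-invariant.
\end{lemma}

\begin{proof}
Let $E_i,F_i,H_i$ be the sums of $e_\im,f_\im,h_\im$ over $\im\in I_i$.
Then
\[
[E_i,F_j]=\delta_{i,j}H_i,\qquad[H_i,E_j]=c_{i,j}E_j,\qquad
[H_i,F_j]=-c_{i,j}F_j.
\]
The summands of $E_i$ commute, as do those of $F_i$. So $E_i$ and $F_i$
act locally nilpotently on $\hg$ and on $V(\hla)$, and the Serre
relations follow from $\mathfrak{sl}_2$-theory. Grade $V(\hla)$ by the
root lattice of $\g$ through $\alpha_\im\mapsto\alpha_{\pi(\im)}$. Under
these operators, $\bv_{\hla}$ generates an integrable highest weight
$\g$-module of highest weight $\lambda$. This module is $V(\lambda)$ by
\cite[Corollary~10.4]{Kac90}.

We show by induction on $\ell(w)$ that $\bv_{w\lambda}=\bv_{\hw\hla}$.
Assume this for $w$, and let $s_iw>w$. For $\im\in I_i$ we have
$s_\im\hw>\hw$. Hence $n_\im\seteq\langle h_\im,\hw\hla\rangle\ge0$, and
$f_\im^{\,n_\im+1}$ kills $\bv_{\hw\hla}$. With
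$n=\sum_\im n_\im=\langle h_i,w\lambda\rangle$, the multinomial theorem
gives
\[
\bv_{s_iw\lambda}=F_i^{(n)}\bv_{\hw\hla}
=\Bigl(\prod_{\im\in I_i}f_\im^{(n_\im)}\Bigr)\bv_{\hw\hla}
=\bv_{\widehat{s_iw}\,\hla}.
\]
It follows that $\bv_{\hu\hla}^*$ restricts to $\bv_{u\lambda}^*$ on
$V(\lambda)$. The first assertion now follows from \eqref{eq: minor},
because
\[
F_{\nu_1}\cdots F_{\nu_n}
=\sum_{\pi(\widehat\nu)=\nu}f_{\widehat\nu_1}\cdots f_{\widehat\nu_n}.
\]

If $k_\im$ is constant on orbits, then $\Gamma$ acts on $V(\hla)$, fixing
$\bv_{\hla}$ and satisfying $\gamma f_\im\gamma^{-1}=f_{\gamma\im}$. This
action permutes the weight spaces and commutes with every $F_i$. It
therefore fixes $\bv_{\hv\hla}$ and $\bv_{\hu\hla}^*$, and
\eqref{eq: minor} gives the second assertion.
\end{proof}

\subsection{The folding formulas}

\begin{theorem}\label{thm: main}
Let $v\le u$ and $v'\le u'$ in $W$, let $i,j\in I$, and choose any
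$\jm\in I_j$. Put
\begin{align*}
M&=M(u\varpi_i,v\varpi_i),&
\hM_\im&=M(\hu\varpi_\im,\hv\varpi_\im)\quad(\im\in I_i),\\
N&=M(u'\varpi_j,v'\varpi_j),&
\hN&=M(\hu'\varpi_\jm,\hv'\varpi_\jm).
\end{align*}
Then
\[
\Lambda(M,N)=d_i\sum_{\im\in I_i}\Lambda(\hM_\im,\hN),\qquad
\Lambda(N,M)=d_i\sum_{\im\in I_i}\Lambda(\hN,\hM_\im),
\]
and hence $\de(M,N)=d_i\sum_{\im\in I_i}\de(\hM_\im,\hN)$.
\end{theorem}

\begin{proof}
Put $\hla=\sum_{\im\in I_i}\varpi_\im$ and $\hM=M(\hu\hla,\hv\hla)$. By
\eqref{eq: mult}, $\ch\hM=\prod_\im\ch\hM_\im$. By
Lemma~\ref{lem: minors}, Proposition~\ref{prop: fold} applies with
$e=|I_i|$. Since $m/|I_i|=d_i$, it gives
\begin{equation}\label{eq: product form}
\Lambda(M,N)=d_i\Lambda(\hM,\hN),\qquad\Lambda(N,M)=d_i\Lambda(\hN,\hM).
\end{equation}
The module $\hN$ is affreal as well, and \eqref{eq: rules} gives
\[
\Sp_{\ch\hN}(\ch\hM)=\sum_{\im\in I_i}\Sp_{\ch\hN}(\ch\hM_\im).
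\]
By Theorem~\ref{thm: spectrum}, taking minima yields
$\Lambda(\hM,\hN)=\sum_\im\Lambda(\hM_\im,\hN)$, and taking maxima yields
$\Lambda(\hN,\hM)=\sum_\im\Lambda(\hN,\hM_\im)$.
\end{proof}

It remains to translate into the notation of boxes. Let
$\ii=(i_1,\dots,i_l)$ be reduced, and put $w_x=s_{i_1}\cdots s_{i_x}$. A
box of color $i$ is an interval $\fc=[x,y]$ with $i_x=i_y=i$, and its
module is
\[
M^\ii[\fc]=M(w_y\varpi_i,w_{x-1}\varpi_i).
\]
The lift $\hii$ replaces each letter $i_z$ by the block $I_{i_z}$, in a
fixed order. For $\im\in I_i$, let $\hfc_\im$ be the box of $\hii$ that
runs from the letter $\im$ of block $x$ to the letter $\im$ of block $y$.
The fiber of $\fc$ is $\Fib(\fc)=\{\hfc_\im\mid\im\in I_i\}$. This is the
set denoted by $\Fib_{\mathfrak C}(\fc)$ in \cite{Oh26}, for any
admissible chain $\mathfrak C$ containing $\fc$ (see
\cite[Section~3.4]{JO26}).

\begin{corollary}\label{cor: boxes}
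Let $\fc$ and $\fc'$ be boxes of arbitrary reduced words $\ii$ and $\jj$,
and let $i$ be the color of $\fc$. For every $\hfc'\in\Fib(\fc')$,
\begin{align*}
\Lambda\bigl(M^\ii[\fc],M^\jj[\fc']\bigr)
&=d_i\sum_{\hfc\in\Fib(\fc)}
\Lambda\bigl(M^{\hii}[\hfc],M^{\hjj}[\hfc']\bigr),\\
\Lambda\bigl(M^\jj[\fc'],M^\ii[\fc]\bigr)
&=d_i\sum_{\hfc\in\Fib(\fc)}
\Lambda\bigl(M^{\hjj}[\hfc'],M^{\hii}[\hfc]\bigr),\\
\de\bigl(M^\ii[\fc],M^\jj[\fc']\bigr)
&=d_i\sum_{\hfc\in\Fib(\fc)}
\de\bigl(M^{\hii}[\hfc],M^{\hjj}[\hfc']\bigr).
\end{align*}
In particular, the three sums do not depend on $\hfc'$.
\end{corollary}

\begin{proof}
The reflections within a block commute, and $s_{\im'}$ fixes $\varpi_\im$
for $\im'\ne\im$. Hence
$M^{\hii}[\hfc_\im]=M(\hw_y\varpi_\im,\hw_{x-1}\varpi_\im)$, and likewise
for $\hfc'$. Apply Theorem~\ref{thm: main}.
\end{proof}

The module $\hM$ in \eqref{eq: product form} is the convolution product
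of the $\hM_\im$, since it is simple and has the same character. So
\eqref{eq: product form} also gives the product form of the formula in
\cite[Theorem~3.16]{Oh26}.

\begin{example}
Take $A_3\to C_2$, with $I_1=\{1,3\}$, $I_2=\{2\}$, $d_1=1$ and $m=2$.
For $\hX=(13)+(31)$ and $\hY=(2)$,
\[
\hX\hY=\bigl[(132)+(312)\bigr]+(123)+(321)+\bigl[(213)+(231)\bigr],
\]
and the four terms have eigenvalues $2,0,0,-2$. Put $X=(1)$ and $Y=(2)$.
The image under $\pi$ is
\[
X^2Y=2\,(112)+2\,(121)+2\,(211),
\]
and $\Sp_X(Y)=\{2,0,-2\}$. Thus both $\Lambda$-invariants of the
one-dimensional modules with characters $X$ and $Y$ equal
$2=d_1(1+1)$.
\end{example}

\begin{remark}
Oh derives his formulas from an identity for Cao's tropical pairing
\cite[Theorem~2.6]{Oh26}, which also makes sense for non-reduced words.
That identity concerns cluster variables rather than modules. Our proof
bypasses it, and we claim no simplification of it. Its proof from
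\cite{JO26} can be put in the same shape as
Proposition~\ref{prop: fold}. In a seed $(\mathbf x,L,B)$, let
$z=\sum_{\mathbf h}c_{\mathbf h}\mathbf x^{\mathbf h}$ be a cluster
variable, and let $\ba\ge0$. By compatibility of $(L,B)$, the numbers
$\langle\mathbf x^{\ba},z\rangle_{\rm trop}$ and
$-\langle z,\mathbf x^{\ba}\rangle_{\rm trop}$ are the maximum and the
minimum of $\{\ba^TL\mathbf h\mid c_{\mathbf h}\ne0\}$. Take
$\mathbf x^{\ba}$ to be $x_{\fc}$ for $\g$, and the product over
$\Fib(\fc)$ for $\hg$. By \cite[Theorems~3.15 and~6.2]{JO26} and
positivity of the $c_{\mathbf h}$, passing from a lifted box variable to
its image multiplies this set by $d_i$.
\end{remark}

\section{KR-modules and the inverse \texorpdfstring{$t$}{t}-Cartan
matrix}\label{sec: KR}

In this section we deduce the formula of Oh and Bi from
Theorem~\ref{thm: spectrum} and two standard identities for minors. The
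Cartan datum is symmetrizable and connected. We write $d(i,j)$ for the
distance in its diagram.

\subsection{Adapted words and KR-modules}

Let $\xi\colon I\to\Z$ be a height function, so $|\xi_i-\xi_j|=1$ for
adjacent $i,j$. For a reduced word $\ii=(i_1,\dots,i_l)$ and
$0\le x\le l$, put
\[
\xi_j^x\seteq\xi_j+2\,|\{z\le x\mid i_z=j\}|.
\]
We assume that $\ii$ is \emph{adapted}, which means that
\begin{equation}\label{eq: adapted}
\xi_j^{x-1}+1=\xi_r^x=\xi_j^x-1\qquad
\text{whenever $j=i_x$ and $d(r,j)=1$.}
\end{equation}
Then each $\xi^x$ is a height function, and so
\begin{equation}\label{eq: height}
\xi_j^x-\xi_i^z\le d(i,j)\qquad(x\le z).
\end{equation}

For $0\le x\le y\le l$, put $N_j(x,y)\seteq M(w_y\varpi_j,w_x\varpi_j)$
and $Y_j(x,y)\seteq\ch N_j(x,y)$. The quiver Hecke KR-modules are the box
modules of $\ii$. In the centered notation of \cite[Section~4.2]{Oh26},
\begin{equation}\label{eq: KR}
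\KR{j^\ell}_s=N_j(x,y),\qquad\text{where }\
\xi_j^x=s-\ell+1,\quad\xi_j^y=s+\ell+1.
\end{equation}
For $a\le x\le y\le b$, the $q$-commutation of minors
\cite[Proposition~9.1.6]{KKKO18} gives
\begin{equation}\label{eq: nested}
\{Y_i(a,b),Y_j(x,y)\}
=(w_a\varpi_i+w_b\varpi_i,\,w_x\varpi_j-w_y\varpi_j)\,Y_i(a,b)\,Y_j(x,y).
\end{equation}
For $x<y$ with $i_x=i_y=j$, the $T$-system
(\cite[Theorem~1.17]{FZ99}, \cite[Proposition~5.2]{KK24}) is
\begin{equation}\label{eq: T}
Y_j(x,y)\,Y_j(x-1,y-1)
=Y_j(x-1,y)\,Y_j(x,y-1)+\prod_{r\ne j}Y_r(x,y)^{-c_{r,j}}.
\end{equation}

\subsection{The inverse \texorpdfstring{$t$}{t}-Cartan matrix}

Put $A=2\operatorname{Id}-(c_{i,j})$ and
$C(t)=(t+t^{-1})\operatorname{Id}-A$. The matrix
\[
\tC(t)\seteq DC(t)^{-1}
=\sum_{n\ge0}\Bigl(\frac t{1+t^2}\Bigr)^{n+1}DA^n
\]
is symmetric. Write $\tC_{i,j}(t)=\sum_n\tc_{i,j}(n)t^n$. Fix $i\in I$,
and put $G_j(n)\seteq\sum_{r\ge0}\tc_{i,j}(n-1-2r)$. Since
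$(A^n)_{i,j}=0$ for $n<d(i,j)$,
\begin{equation}\label{eq: vanish}
\tc_{i,j}(n)=G_j(n)=0\qquad(n\le d(i,j)).
\end{equation}
Multiplying $\tC(t)C(t)=D$ by $t/(1-t^2)$ gives
\begin{equation}\label{eq: G}
G_j(n+1)+G_j(n-1)+\sum_{r\ne j}c_{r,j}G_r(n)
=d_i\delta_{i,j}\,\delta(n\in1+2\Z_{\ge0}).
\end{equation}
For $0\le z\le l$ and $\omega\in W\varpi_i$, define
\[
g_z(j,x)\seteq G_j(\xi_j^x-\xi_i^z),\qquad
\chi_\omega(j,x)\seteq(\varpi_i,\varpi_j)-(\omega,w_x\varpi_j).
\]
For any function $\chi$ of $(j,x)$, put
\[
\square\chi(x)\seteq\chi(j,x)+\chi(j,x-1)+\sum_{r\ne j}c_{r,j}\chi(r,x),
\qquad\text{where }j=i_x.
\]

\begin{lemma}\label{lem: g}
\begin{enumerate}[{\rm (i)}]
\item We have $\square g_z(x)=d_i\delta_{i,i_x}\delta(x>z)$ and
$\square\chi_\omega(x)=d_i\delta_{i,i_x}$.
\item We have $g_z(j,x)=0$ for $x\le z$, and
$g_z(j,x)=\chi_{w_z\varpi_i}(j,x)$ for $x\ge z$.
\item The function $g_z(j,x)$ is nondecreasing in $x$.
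\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first equality follows from \eqref{eq: adapted} and
\eqref{eq: G}. For $j=i_x$, the weight
$\theta=\sum_rc_{r,j}\varpi_r-\alpha_j$ is $W$-invariant. Hence
\[
\square\chi_\omega(x)=(\varpi_i,\theta+\alpha_j)-(\omega,w_{x-1}\theta)
=(\varpi_i,\alpha_j)=d_i\delta_{i,j}.
\]

(ii) The vanishing follows from \eqref{eq: height} and
\eqref{eq: vanish}. The two functions agree at $x=z$. In passing from
$x-1$ to $x>z$, both change only at the color $i_x$, and by (i) they obey
the same recursion there.

(iii) For $x>z$, the increment at the color $i_x$ is
$(\varpi_i,s_{i_{z+1}}\cdots s_{i_{x-1}}\alpha_{i_x})$. It is nonnegative
because $\ii$ is reduced.
\end{proof}

\subsection{The coefficient formula}

Fix $M=N_i(a,b)$, and put $\zeta=w_a\varpi_i$ and $\mu=w_b\varpi_i$.
Define
\begin{align*}
\psi(j,x,y)&\seteq(\chi_\zeta-\chi_\mu)(j,y)
+(2g_b-\chi_\zeta-\chi_\mu)(j,x),\\
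\rho(j,x,y)&\seteq
G_j\bigl(\min(\xi_j^x-\xi_i^a,\ \xi_j^y-\xi_i^b)\bigr)-g_b(j,x).
\end{align*}

\begin{proposition}\label{prop: solve}
Let $a\le x\le y$ and $b\le y$. Then $\Sp_{\ch M}(Y_j(x,y))$ has minimum
$\psi(j,x,y)$ and maximum $(\psi+2\rho)(j,x,y)$. In particular,
$\de(M,N_j(x,y))=\rho(j,x,y)$.
\end{proposition}

\begin{proof}
We use induction on $x+y$. Suppose first that $y=b$, $x=a$ or $x=y$. By
\eqref{eq: height}, \eqref{eq: vanish} and Lemma~\ref{lem: g}(ii), we
have $\rho=0$, and $\psi$ equals respectively
\[
(\mu+\zeta,\,w_x\varpi_j-w_y\varpi_j),\qquad
(\mu-\zeta,\,w_x\varpi_j+w_y\varpi_j),\qquad0.
\]
The claim follows from \eqref{eq: nested} in the first two cases, and
from $Y_j(x,x)=1$ in the third.

Now let $a<x<y$ and $b<y$. If $i_x\ne j$ or $i_y\ne j$, we may lower $x$
or $y$ by one without changing either side. So the claim holds at $(x,y)$
for all such colors, and it remains to treat $j=i_x=i_y$. For a function
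$\kappa$ of triples, put
\begin{gather*}
\kappa^0=\kappa(j,x,y)+\kappa(j,x-1,y-1),\qquad
\kappa^1=\kappa(j,x-1,y)+\kappa(j,x,y-1),\\
\kappa^2=-\sum_{r\ne j}c_{r,j}\,\kappa(r,x,y).
\end{gather*}
By \eqref{eq: T} and \eqref{eq: rules}, the minimum of the spectrum
satisfies $\kappa^0=\min(\kappa^1,\kappa^2)$, and the maximum satisfies
$\kappa^0=\max(\kappa^1,\kappa^2)$. All terms except $\kappa(j,x,y)$ are
already known. It thus suffices to check these relations for $\psi$ and
$\psi+2\rho$, respectively.

Put $\eta=d_i\delta_{i,j}\delta(x\le b)\ge0$. By Lemma~\ref{lem: g}(i),
\[
\psi^0=\psi^1=\psi^2-2\eta,
\]
which gives the first relation. Next put $n=\xi_j^x-1-\xi_i^a$ and
$n'=\xi_j^y-1-\xi_i^b$. These integers have the same parity, and they are
odd and positive if $j=i$. Using \eqref{eq: adapted}, and \eqref{eq: G}
at $\min(n,n')$, we obtain
\[
\rho^0-\rho^2=d_i\delta_{i,j}-\square g_b(x)=\eta.
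\]
If $n\ne n'$, then $|n-n'|\ge2$, and so $\rho^0=\rho^1$. If $n=n'$, then
Lemma~\ref{lem: g}(iii) gives
\[
\rho^0-\rho^1=G_j(n+1)-G_j(n-1)=g_a(j,x)-g_a(j,x-1)\ge0.
\]
Hence $(\psi+2\rho)^0=(\psi+2\rho)^2\ge(\psi+2\rho)^1$, which is the
second relation. The formula for $\de$ follows from
Theorem~\ref{thm: spectrum}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.18]{Oh26}, \cite[Theorem~1.6]{Bi26}}]
\label{thm: KR}
Let $\KR{i^k}_p$ and $\KR{j^\ell}_s$ be KR-modules of an adapted reduced
word $\ii$. Put $K=\max(k,\ell)$, $L=\min(k,\ell)$ and
$[L]_t=t^{L-1}+t^{L-3}+\dots+t^{1-L}$. Then
\[
\de\bigl(\KR{i^k}_p,\KR{j^\ell}_s\bigr)
=[t^{|p-s|}]\bigl(t^K[L]_t\,\tC_{i,j}(t)\bigr).
\]
If $\g$ is of finite type with Coxeter number $h$, and $\ii$ is a word
for the longest element, then $\tC_{i,j}(t)$ may be replaced by
$\sum_{n=1}^h\tc_{i,j}(n)t^n$.
\end{theorem}

\begin{proof}
For $n\in\Z$, put
\[
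S(n)\seteq[t^n]\bigl(t^K[L]_t\tC_{i,j}(t)\bigr)
=G_j(n-|k-\ell|)-G_j(n-k-\ell).
\]
By \eqref{eq: vanish}, $S(n)=0$ if $n-|k-\ell|\le d(i,j)$. Write the two
modules as $N_i(a,b)$ and $N_j(x,y)$. Both sides of the formula are
symmetric, so we may assume that $a\le x$. By \eqref{eq: KR},
\[
\min(\xi_j^x-\xi_i^a,\ \xi_j^y-\xi_i^b)=s-p-|k-\ell|,\qquad
\xi_j^x-\xi_i^b=s-p-k-\ell.
\]
If $y\ge b$, Proposition~\ref{prop: solve} gives $\de=S(s-p)$. If $y<b$,
then $\de=0$ by \eqref{eq: nested} and Theorem~\ref{thm: spectrum}, while
$S(s-p)=0$ by \eqref{eq: height}. Finally,
\[
p-s-|k-\ell|\le\xi_i^a-\xi_j^x\le d(i,j).
\]
So if $p>s$, both $S(s-p)$ and $S(p-s)$ vanish. Thus $\de=S(|p-s|)$ in
all cases.

In finite type, define $j^*$ by $w_\circ\alpha_j=-\alpha_{j^*}$, where
$w_\circ$ is the longest element. We use two standard facts
\cite{KO23}. First, the coordinate $\xi_j^{z-1}$ of each position $z$ of
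color $j$ lies in $[\xi_j,\xi_{j^*}+h)$. Second,
$\tc_{i,j}(n+h)=-\tc_{i,j^*}(n)$ for $n\ge0$. The first gives
$|p-s|\le h+d(i,j^*)$. The second and \eqref{eq: vanish} give
$\tc_{i,j}(n)=0$ for $h<n\le h+d(i,j^*)$. Only coefficients
$\tc_{i,j}(n)$ with $n<|p-s|$ enter $S(|p-s|)$, so the truncation does
not change it.
\end{proof}

\end{document}
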